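\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}

\title{A Short Counting Proof of the Colorful\\ Kruskal--Katona Theorem for Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many rainbow triangles can be formed by $m$ edges in $r$ colors? Chao, Sankar and Yu used entropy to show that there are at most $\sqrt{\frac{2(r-2)}{9r}}\,m^{3/2}$, a bound attained whenever an affine plane of order $r-1$ exists. We prove their theorem with one injection and the Cauchy--Schwarz inequality. The proof gives a strictly better bound when the color classes are not all of the same size, and it leads quickly to the description of the extremal graphs.
\end{abstract}

\section{Introduction}

The Kruskal--Katona theorem \cite{Kru,Kat} implies that a graph with $m$ edges has at most $\frac{\sqrt2}{3}m^{3/2}$ triangles. Suppose now that the edges are colored, and call a triangle \emph{rainbow} if it uses three different colors. Chao and Yu, who came to the question from the joints problem, bounded the number of such triangles when there are three colors.

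\begin{theorem}[\cite{CYkk}]\label{thm:three}
If a simple graph is edge-colored with three colors, used $m_1,m_2,m_3$ times, then its number $T$ of rainbow triangles satisfies $T^2\le 2m_1m_2m_3$.
\end{theorem}

Chao, Sankar and Yu recently treated an arbitrary number of colors. The purpose of this note is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.2]{CSY}}]\label{thm:main}
For $r\ge3$, every $r$-edge-colored simple graph with $m$ edges has at most $\sqrt{\frac{2(r-2)}{9r}}\,m^{3/2}$ rainbow triangles.
\end{theorem}

They also gave the following example. Take an affine plane of order $q=r-1$, join every two points, and color each edge by the parallel class of the line containing it. We call this the \emph{graph of the plane}. It has $q^2(q^2-1)/2$ edges, each lying in $q^2-q$ rainbow triangles, so it attains the bound. So do its \emph{balanced blowups}, in which the vertices are replaced by independent sets of a common size and the edges by complete bipartite graphs of the same color.

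\subsection{Comparison with previous work}

The only earlier proof of Theorem~\ref{thm:main} for $r\ge4$ that we know of is the one in \cite{CSY}. It resamples the vertices of a random rainbow triangle in three different ways, shows that the resulting supports are disjoint, and estimates three conditional entropies. It then makes two applications of the mixture bound, an entropy inequality of Chao and Yu.

We instead count pairs of differently colored edges. This gives the following inequality, from which Theorem~\ref{thm:main} follows in one line.

\begin{theorem}\label{thm:squares}
Let $r\ge3$, and let $G$ be an $r$-edge-colored simple graph with $m$ edges, of which $m_a$ have color $a$. If $t(e)$ denotes the number of rainbow triangles containing the edge $e$, then
\[
\sum_{e\in E(G)}t(e)^2\le\frac{2(r-2)}{r-1}\Big(m^2-\sum_{a=1}^r m_a^2\Big).
\]
\end{theorem}

The closest earlier argument is the counting proof of Theorem~\ref{thm:three} by Balogh, Bradshaw, Garcia and Lidick\'y \cite{BBGL}. They encode two identically colored rainbow triangles $xyz$ and $xyw$ by the edges $xz$ and $yw$, and then apply Cauchy--Schwarz. We borrow this plan, and for $r=3$ our Claim~\ref{claim:pack} is their inequality. The new step is to allow the two triangles to be colored differently, and to count such a pair once, twice or four times by orienting $xz$ and $yw$.

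Two other ingredients have precedents. To decode a pair of edges, we ask which end of one forms a rainbow triangle with the other, a test that also occurs in the injection of Chao and Yu \cite{CYrt}. The sum $1+\frac1{r-1}+\frac1{(r-1)(r-2)}$ in Claim~\ref{claim:expand} appears in entropic form in \cite[Section 4]{CSY}. Our proofs do not rely on any result of these papers.

\subsection{Optimal configurations}

The case of equality can be read off from the count, which gives a short proof of another result of Chao, Sankar and Yu.

\begin{theorem}[{\cite[Theorem 1.4]{CSY}}]\label{thm:equality}
If a graph with at least one edge attains the bound in Theorem~\ref{thm:main}, then deleting its isolated vertices leaves a balanced blowup of the graph of an affine plane of order $r-1$.
\end{theorem}

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:proof} contains the whole proof of Theorems~\ref{thm:main} and~\ref{thm:squares}. Theorem~\ref{thm:equality} is proved in Section~\ref{sec:structure}. Section~\ref{sec:remarks} gives two more consequences of the count and lists the results of \cite{CSY} that we do not recover.

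\paragraph{AI statement.} The proofs and the text of this note were produced by an AI system.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a finite simple graph with an edge-coloring $\chi\colon E(G)\to\{1,\dots,r\}$, and $T$ is its number of rainbow triangles. An \emph{arc} is an ordered pair $(x,y)$ of adjacent vertices, so there are $2m_a$ arcs of color $a$. A vertex $z$ \emph{completes} the edge $xy$, or either of its arcs, if $xyz$ is a rainbow triangle.

Given an arc $(x,y)$, let $V_{ab}=V_{ab}(x,y)$ be the set of vertices $z$ that complete it with $\chi(xz)=a$ and $\chi(yz)=b$. Put
\[
t_{ab}=|V_{ab}|,\qquad R_a=\sum_b t_{ab},\qquad C_b=\sum_a t_{ab},\qquad t=\sum_{a,b}t_{ab}=t(xy).
\]
These numbers depend on $(x,y)$, which we omit from the notation. Note that $t_{ab}=0$ unless $a$, $b$ and $\chi(xy)$ are distinct. Sums over $a\ne b$ run over ordered pairs of colors.

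\section{Rainbow triangles with many colors}\label{sec:proof}

We begin with the deduction of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:squares}]
We have $\sum_e t(e)=3T$ and $\sum_a m_a^2\ge m^2/r$. By Cauchy--Schwarz,
\begin{equation}\label{eq:chain}
9T^2\le m\sum_e t(e)^2\le\frac{2(r-2)}{r-1}\,m\Big(m^2-\sum_a m_a^2\Big)\le\frac{2(r-2)}{r}\,m^3,
\end{equation}
as required.
\end{proof}

The graph of a plane suggests what to count. There, two arcs of different colors lie on lines that meet in one point, and an end of either arc completes the other arc unless it is that point. Taking from each arc the first end that completes the other produces an arc $(x,y)$. In a general graph we estimate how many pairs of arcs produce a given $(x,y)$ by this rule.

\begin{proof}[Proof of Theorem~\ref{thm:squares}]
We bound one sum from above and from below.

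\begin{claim}\label{claim:pack}
For any two distinct colors $a,b$,
\[
\sum_{\textup{arcs }(x,y)}(R_a+t_{ab})(C_b+t_{ab})\le 4m_am_b.
\]
\end{claim}

\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}
For each arc $(x,y)$, define
\begin{align*}
A(x,y)&=\{(x,z): z\in V_{ab'}\text{ for some }b'\}\cup\{(z,x):z\in V_{ab}\},\\
B(x,y)&=\{(y,w): w\in V_{a'b}\text{ for some }a'\}\cup\{(w,y):w\in V_{ab}\}.
\end{align*}
The first set consists of $R_a+t_{ab}$ arcs of color $a$, and the second of $C_b+t_{ab}$ arcs of color $b$. There are $4m_am_b$ pairs of arcs with these colors, so it suffices to show that a pair $(e,f)\in A(x,y)\times B(x,y)$ determines $(x,y)$.

Let $e$ have ends $x,z$ and let $f$ have ends $y,w$. By definition, $x$ completes $f$. If $e=(z,x)$, then $\chi(yz)=b=\chi(yw)$, so $z$ does not complete $f$. Hence $x$ is the first vertex of $e$ that completes $f$. By symmetry, $y$ is the first vertex of $f$ that completes $e$.
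\end{proof}

\begin{claim}\label{claim:expand}
For any arc $(x,y)$,
\[
\sum_{a\ne b}(R_a+t_{ab})(C_b+t_{ab})\ge\frac{r-1}{r-2}\,t^2.
\]
\end{claim}

\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}
Expanding the product and using $R_aC_a\le\frac12(R_a^2+C_a^2)$, we get
\begin{align}
\sum_{a\ne b}(R_a+t_{ab})(C_b+t_{ab})
&=\Big(t^2-\sum_aR_aC_a\Big)+\sum_aR_a^2+\sum_bC_b^2+\sum_{a\ne b}t_{ab}^2\notag\\
&\ge t^2+\frac12\sum_aR_a^2+\frac12\sum_bC_b^2+\sum_{a\ne b}t_{ab}^2.\label{eq:expand}
\end{align}
Each of the families $(R_a)$, $(C_b)$, $(t_{ab})$ has sum $t$. They have at most $r-1$, $r-1$ and $(r-1)(r-2)$ nonzero members, respectively. By Cauchy--Schwarz, \eqref{eq:expand} is at least
\[
\Big(1+\frac1{r-1}+\frac1{(r-1)(r-2)}\Big)t^2=\frac{r-1}{r-2}\,t^2.\qedhere
\]
\end{proof}

Sum Claim~\ref{claim:expand} over all arcs and Claim~\ref{claim:pack} over all $a\ne b$. Each edge gives two arcs, so
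\[
\frac{r-1}{r-2}\cdot2\sum_e t(e)^2\le4\sum_{a\ne b}m_am_b=4\Big(m^2-\sum_am_a^2\Big).\qedhere
\]
\end{proof}

\section{The extremal graphs}\label{sec:structure}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
Delete the isolated vertices and write $q=r-1$. Every inequality in \eqref{eq:chain} is an equality. Thus $t(e)$ is a positive constant, and both claims are tight for all colors and all arcs. Equality in the Cauchy--Schwarz step for $(t_{ab})$ gives (i) below. Equality in Claim~\ref{claim:pack} means that the sets $A(x,y)\times B(x,y)$ cover all pairs of arcs of colors $a,b$, which gives (ii).
\begin{itemize}
\item[(i)] There is an $s\ge1$ such that $|V_{ab}(x,y)|=s$ whenever $a,b,\chi(xy)$ are distinct. In particular, every vertex meets edges of every color.
\item[(ii)] If two edges have different colors, then each has an end that completes the other.
\end{itemize}
Applying (ii) to two edges with a common end, we obtain the following.
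\begin{itemize}
\item[(iii)] If $xy$ and $xz$ are edges of different colors, then $xyz$ is a rainbow triangle. In particular, every triangle is rainbow or monochromatic.
\end{itemize}

Let $u,v$ be distinct nonadjacent vertices, and let $ux$ be an edge. By (i), some edge $f$ at $v$ has a color other than $\chi(ux)$. Since $u$ cannot complete $f$, the vertex $x$ does, by (ii). So $vx$ is an edge, and $\chi(vx)=\chi(ux)$ by (iii). Nonadjacent vertices therefore have the same neighbors in each color. It follows that $G$ is a blowup of an edge-colored complete graph $H$, with parts of possibly different sizes.

Each nonempty set $V_{ab}(x,y)$ is a union of parts. It contains no edge $zz'$, since by (iii) the triangles $xzz'$ and $yzz'$ would force that edge to have both color $a$ and color $b$. Hence it is a single part, of size $s$. Every vertex lies in a rainbow triangle, and so in such a set. Thus the blowup is balanced.

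Finally, fix a vertex $x$ and a color $a$, and choose an edge $xy$ of another color. By (iii), every neighbor of $x$ in color $a$ completes $xy$, so there are exactly $R_a=(q-1)s$ such neighbors. Each color class of $H$ is therefore $(q-1)$-regular, and $H$ has $1+(q+1)(q-1)=q^2$ vertices. By (iii), each color class is a disjoint union of cliques, which must have size $q$. Every two of the $q^2$ vertices lie in exactly one of these cliques. So the cliques are the lines of an affine plane of order $q$, and the colors are its parallel classes.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Color classes of given sizes}

Section 7.1 of \cite{CSY} asks what can be gained from knowing the numbers $m_a$, and obtains an improvement when one or two colors dominate. Omitting the last step of \eqref{eq:chain} gives
\[
T^2\le\frac{2(r-2)}{9(r-1)}\,m\Big(m^2-\sum_am_a^2\Big),
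\]
which is strictly stronger than Theorem~\ref{thm:main} unless all the $m_a$ are equal.

\subsection{Properly colored \texorpdfstring{$K_4$}{K4}'s}

Claim~\ref{claim:pack} also yields the case $d=4$ of \cite[Theorem 1.8]{CSY}, which bounds the number $N$ of properly colored copies of $K_4$. For an arc $(x,y)$, put $S=\frac12\sum_a(R_a^2+C_a^2)$ and $I=\sum_{a\ne b}t_{ab}^2$. If $xyzw$ is a properly colored $K_4$, then $z$ and $w$ complete $xy$, with $\chi(xz)\ne\chi(xw)$ and $\chi(yz)\ne\chi(yw)$. By inclusion--exclusion, $t^2-2S+I$ ordered pairs $(z,w)$ satisfy these conditions. Since $t^2\le(r-1)S$ and $I\le S$, we have
\[
t^2-2S+I\le\frac{r-2}{r+1}\,(t^2+S+I).
\]
The last factor is the expression \eqref{eq:expand}. Summing over arcs and applying Claim~\ref{claim:pack} gives
\[
24N\le\frac{r-2}{r+1}\cdot4\sum_{a\ne b}m_am_b\le\frac{4(r-1)(r-2)}{r(r+1)}\,m^2,
\]
that is, $N\le\binom{r+1}{4}\big(m/\binom{r+1}{2}\big)^2$.

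\subsection{Further results obtained by entropy}

Chao, Sankar and Yu also prove an entropy inequality for every symmetric distribution on rainbow triangles \cite[Theorem 1.3]{CSY}, a stability theorem for that inequality, and bounds for properly colored $K_d$ with $d\ge5$. We have not reproved these statements. It would be interesting to know whether they also follow from counting pairs of edges.

\end{document}
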